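\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Question}[theorem]{Question}
\DeclareMathOperator{\Diam}{Diam}

\title{Dual pairs of spanning trees \\ and the three utilities problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Riley and Thurston found plane graphs of bounded degree and codegree, with diameter and dual diameter $O(n)$, in which every spanning tree either has diameter $\Omega(n^2)$ or has a dual tree of diameter $\Omega(n^2)$. We give a short, self-contained proof of their theorem, in which the non-planarity of $K_{3,3}$ takes the place of filling length, shellings and homotopies. The proof also lowers the degree bounds from $6$ to $4$ in the graph and $5$ in its dual.

\smallskip \noindent 2020 Mathematics Subject Classification: 05C10, 05C12, 05C05
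\end{abstract}

\section{Introduction}\label{intro}

Let $G$ be a finite connected plane graph and let $G^*$ be its dual, which may have loops and multiple edges. If $T$ is a spanning tree of $G$, then the edges of $G^*$ that cross no edge of $T$ form a spanning tree $T^*$ of $G^*$. We give every edge length one, and write $\Diam$ for the largest distance between two vertices of a graph.

Breadth-first search yields a tree $T$ with $\Diam T \le 2 \Diam G$, and the same can be done in $G^*$. Gersten and Riley \cite{GR-duality}, in their study of van Kampen diagrams, asked whether a single dual pair can serve both purposes.

\begin{Question}\label{qn}
Is there a constant $C$ such that every finite connected plane graph $G$ has a spanning tree $T$ with $\Diam T \le C \Diam G$ and $\Diam T^* \le C \Diam G^*$?
\end{Question}

Riley and Thurston \cite[Theorem~2]{RT} showed that there is not, even when all degrees in $G$ and $G^*$ are at most $6$. We prove their theorem in the following form, which has explicit constants and smaller degrees.

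\begin{theorem}\label{main}
For every $n \ge 1$ there is a finite connected plane graph $G_n$, with all degrees at most $4$ in $G_n$ and at most $5$ in $G_n^*$, such that for every spanning tree $T$ of $G_n$,
\begin{align}
\Diam G_n + \Diam G_n^* &\le 18n, \quad\text{and} \label{upper}\\
\Diam T + \Diam T^* &\ge n^2/2. \label{lower}
\end{align}
\end{theorem}

The proof in \cite{RT} passes through \emph{filling length}, which measures how long the boundary loop of a disc must become while it is contracted to a point. A proposition of Gersten and Riley \cite[Proposition~3.4]{GR-gallery} uses $T$ and $T^*$ to build a shelling of the disc whose loops have controlled length. The shelling is interpolated to a continuous homotopy, and a topological lemma shows that one of its loops meets many edges of a certain highly branched tree. That tree has been fattened with grids, which forces the loop to be long.

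Our proof contracts no loops and works directly with $T$ and $T^*$. The graph $G_n$ contains a subdivided ternary tree $S$. Think of the three subtrees below a branch vertex $v$ of $S$ as three houses. They are supplied by three utilities: $T$, $T^*$ and $v$ itself. Since $K_{3,3}$ is not planar, the supply line from $T$ or $T^*$ to one of the houses must run into $v$ or into another house. This happens at each of $n$ levels of $S$, and each occurrence costs length of order $n$.

The other ingredients have precedents. Using a branched tree to force long curves in a space of small diameter is the idea of Frankel and Katz \cite{FK}, on which \cite{RT} also builds. Our $G_n$ is a discrete version of Liokumovich's sphere \cite[Section~3]{Lio}, made by gluing the boundary of a hyperbolic disc onto a ternary tree. For the disc we use rings of pentagons like those in \cite{RT}. Gaining one intersection from three subtrees is the pattern of \cite[Lemma~4]{RT} and, earlier, of Parsons' lemma on searching trees \cite{Par}. What is new here, as far as we know, is the use of $K_{3,3}$ to run this induction on the dual pair itself. We use no result from these papers. Beyond the duality of spanning trees recalled above, we need only that a planar graph has no $K_{3,3}$ minor.

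\section{Constructing the graphs $G_n$}\label{construction}

Fix $n \ge 1$. The complete rooted ternary tree of height $n$ has $3 + \dots + 3^n \le 4^n$ edges. We can therefore replace each of its edges by a path of even length at least $2^n$ so as to obtain a tree $S$ with exactly $8^n$ edges. We call the vertices of the original tree \emph{nodes}. They keep their children and their heights, with leaves at height $0$ and the root at height $n$. For a node $v$, let $S_v$ be the subtree of $S$ consisting of $v$ and everything below it.

Draw $S$ in the plane and walk once around it, starting at a neighbour of the root. The walk has length $L = 2^{3n+1}$. Let $w_i$ be the vertex reached at time $i$, where $i$ is taken modulo $L$.

Put $m = 3n-1$ and surround $S$ by disjoint concentric cycles $C_1, \dots, C_m$, with $C_1$ innermost. The vertices of $C_j$, in cyclic order, are the pairs $(i,j)$ with $i$ a multiple of $2^j$ modulo $L$. Write $(i,0)$ for $w_i$, and say that $(i,j)$ has \emph{level} $j$. For $j \ge 1$, join each vertex $(i,j)$ to $(i,j-1)$ by an edge, called a \emph{spoke}. When $j=1$, the spoke arrives at the corner of $S$ that the walk passes at time $i$. The resulting plane graph is $G_n$; see Figure~\ref{fig}.

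\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=6.5mm,y=9mm]
\draw[very thick] (0,0)--(16,0);
\draw (0,1)--(16,1) (0,2)--(16,2);
\foreach \i in {0,...,16} {\fill (\i,0) circle (2pt);}
\foreach \i in {0,2,...,16} {\draw (\i,0)--(\i,1); \fill (\i,1) circle (2pt);}
\foreach \i in {0,4,...,16} {\draw (\i,1)--(\i,2); \fill (\i,2) circle (2pt);
  \node[below] at (\i,-0.1) {$w_{\i}$};}
\node at (-1,0) {$S$}; \node at (-1,1) {$C_1$}; \node at (-1,2) {$C_2$};
\end{tikzpicture}
\caption{$G_1$ cut open. To reassemble it, identify the left and right sides and fold the bottom line onto $S$.}\label{fig}
\end{figure}

The outer face is bounded by $C_m$, which has four edges. Every other face is a pentagon, bounded by one edge of some $C_j$, two spokes, and two steps along level $j-1$. So all degrees in $G_n^*$ are at most $5$.

A vertex of $C_j$ meets at most two spokes, so has degree at most $4$. A vertex $w_i$ of $S$ meets a spoke only if $i$ is even, and then it is at odd distance from the root in $S$. Such a vertex is not a node, so it meets two edges of $S$ and two spokes. Thus all degrees in $G_n$ are at most $4$.

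\section{Diameter estimates}\label{estimates}

From any vertex of level $j<m$ we can reach level $j+1$ in at most two steps. Hence $\Diam G_n \le 4m+2$. From any pentagon we can cross its outermost edge into the next ring of pentagons or into the outer face. Hence $\Diam G_n^* \le 2m$. As $6m+2 < 18n$, this proves (\ref{upper}).

For (\ref{lower}), we first bound the shortcuts that the cycles $C_j$ provide. Write $d$ for distance in $G_n$ and $d_S$ for distance in $S$.

\begin{lemma}\label{shortcut}
If $x$ and $y$ are vertices of $S$, then $d_S(x,y) \le 2^{d(x,y)} - 1$.
\end{lemma}

\begin{proof}
Project the vertices of $G_n$ to $S$ by $(i,j) \mapsto w_i$. This fixes the vertices of $S$. Traversing a spoke does not move the projection, and traversing an edge within level $j$ moves it a distance at most $2^j$ in $S$. The $t$-th edge of a path from $x$ starts at level at most $t-1$. So a path of length $k$ from $x$ moves the projection by at most $1 + 2 + \dots + 2^{k-1} = 2^k-1$.
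\end{proof}

Now let $T$ be a spanning tree of $G_n$. Form the barycentric subdivision $\Gamma$ of $G_n$: put a new vertex at the midpoint of each edge and in each face, and join the vertex in each face to the vertices and midpoints around that face. Then $\Gamma$ is planar. With their edges bisected, $S$, $T$ and $T^*$ are subgraphs of $\Gamma$, and $T$ and $T^*$ are disjoint. By a \emph{point} of $S$ we mean a vertex of $\Gamma$ lying on $S$. We extend $d_S$ to points by giving half-edges length $1/2$.

Fix a vertex $r$ of $C_m$, and let $r^*$ be the vertex in the outer face. Neither lies on $S$. For each leaf $\ell$ of $S$, let $f_\ell$ be the face containing $\ell$ in its boundary, and define two paths in $\Gamma$:
\begin{itemize}
\item $P_\ell$ runs in $T$ from $r$ to $\ell$;
\item $Q_\ell$ runs in $T^*$ from $r^*$ to the vertex in $f_\ell$, and then takes one step to $\ell$.
\end{itemize}

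\begin{lemma}\label{utilities}
For every node $v$ of height $h$ there is a leaf $\ell$ in $S_v$ such that $P_\ell \cup Q_\ell$ contains $h+1$ points of $S_v$ whose pairwise $d_S$-distances are at least $2^n$.
\end{lemma}

\begin{proof}
We induct on $h$. If $h=0$, take $\ell=v$ and the single point $v$.

Otherwise let $v_1,v_2,v_3$ be the children of $v$, and let $\ell_1,\ell_2,\ell_3$ be the leaves that the induction hypothesis provides for them. Let $H_i$ be the component of $S_v - v$, as a subgraph of $\Gamma$, that contains $v_i$. A path in $S$ from $S_v \setminus H_i$ to $S_{v_i}$ must traverse the whole path from $v$ to $v_i$, so has length at least $2^n$. Thus if $P_{\ell_i} \cup Q_{\ell_i}$ contains a point of $S_v \setminus H_i$ for some $i$, we add it to the $h$ points already found in $S_{v_i}$ and are done.

Suppose instead that, for each $i$, the paths $P_{\ell_i}$ and $Q_{\ell_i}$ meet $S_v$ only in $H_i$. All six paths start outside $S_v$ and end in it. Stop each of them just before its first vertex in $S_v$. Let $U$ be the union of the three shortened paths from $r$, and $U^*$ the union of the three from $r^*$. Then $U \subseteq T$ and $U^* \subseteq T^*$, and both avoid $S_v$. So
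\[
U,\quad U^*,\quad \{v\} \qquad\text{and}\qquad H_1,\quad H_2,\quad H_3
\]
are six disjoint connected subgraphs of $\Gamma$, and each of the first three is joined by an edge to each of the last three. This is a $K_{3,3}$ minor in a planar graph, a contradiction.
\end{proof}

To finish, apply Lemma~\ref{utilities} to the root of $S$, and mark the resulting $n+1$ points on $P_\ell \cup Q_\ell$. List the vertices of $G_n$ along $P_\ell$ as $r = x_0, \dots, x_p = \ell$. Then follow $Q_\ell$ backwards from $\ell$, and continue the list with one endpoint of each edge of $G_n$ that it crosses, obtaining $x_{p+1}, \dots, x_{p+q}$. We have $p \le \Diam T$ and $q \le \Diam T^*$. For $k \ge p$, the vertices $x_k$ and $x_{k+1}$ lie on a common face, which has at most five sides, so $d(x_k,x_{k+1}) \le 2$. Hence some walk in $G_n$ of length at most $p+2q$ visits every vertex on the list.

Each marked point is either on the list or is the midpoint of an edge of $S$ with an endpoint on the list. So the walk visits $n+1$ vertices of $S$ with pairwise $d_S$-distances at least $2^n-1$. By Lemma~\ref{shortcut}, their pairwise distances in $G_n$ are at least $n$. The walk therefore has length at least $n^2$, and
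\[
\Diam T + 2\Diam T^* \ \ge\ p+2q \ \ge\ n^2 .
\]
This gives (\ref{lower}) and completes the proof of Theorem~\ref{main}. \qed

\section{Two concluding remarks}

Lemma~\ref{utilities} does not depend on the rings of pentagons. Its proof works in any connected plane graph that contains $S$ and has a vertex $r$ outside $S$. The rings only supply the degree bounds, the estimate (\ref{upper}) and Lemma~\ref{shortcut}.

Riley and Thurston's longer route also gives a quadratic lower bound on the filling length of their discs, a statement about all shellings that is of separate interest in geometric group theory. We have not reproved that statement, since the theorem on spanning trees does not need it.

\begin{thebibliography}{9}

\bibitem{FK}
S.~Frankel and M.~Katz.
\newblock The Morse landscape of a Riemannian disk.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 43(2):503--507, 1993.

\bibitem{GR-duality}
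S.~M. Gersten and T.~R. Riley.
\newblock Some duality conjectures for finite graphs and their group theoretic consequences.
\newblock {\em Proc. Edinb. Math. Soc.}, 48(2):389--421, 2005.

\bibitem{GR-gallery}
S.~M. Gersten and T.~R. Riley.
\newblock The gallery length filling function and a geometric inequality for filling length.
\newblock {\em Proc. London Math. Soc.}, 92(3):601--623, 2006.

\bibitem{Lio}
Y.~Liokumovich.
\newblock Surfaces of small diameter with large width.
\newblock {\em J. Topol. Anal.}, 6(3):383--396, 2014. arXiv:1307.2306.

\bibitem{Par}
T.~D. Parsons.
\newblock Pursuit-evasion in a graph.
\newblock In {\em Theory and Applications of Graphs}, Lecture Notes in Math. 642, pages 426--441. Springer, 1978.

\bibitem{RT}
T.~R. Riley and W.~P. Thurston.
\newblock The absence of efficient dual pairs of spanning trees in planar graphs.
\newblock {\em Electron. J. Combin.}, 13:N13, 2006. arXiv:math/0511493.

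\end{thebibliography}

\end{document}
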